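\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}

\title{A short proof of the localization of blow-up in chemotaxis systems with spatially heterogeneous logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
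Black, Fuest, Lankeit and Mizukami proved that classical solutions of
\begin{align*}
 u_t &= \Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\mu(x)u^2,\\
 0 &= \Delta v-v+u
\end{align*}
in a smooth, bounded planar domain, with continuous $\kappa$ and $\mu\ge0$, are bounded on finite time intervals near each point of $\Ombar$ at which $\mu$ is positive. We give a short proof based on scaling. Every peak of $u$, however narrow, contributes at least a fixed amount to $\iint u^2$, whereas $\iint\mu u^2$ is finite by the mass balance. Interior and boundary points are treated together, and the only estimate we quote is the Gaussian bound for the Neumann heat kernel and its gradient.

\medskip\noindent
\textit{2020 Mathematics Subject Classification.} 35B44, 35K55, 92C17.
\end{abstract}

\section{Introduction}
Chemotaxis drives a population towards concentration, and death by overcrowding works against it. When the death rate varies across the habitat, the outcome of this competition may vary as well. A model for this situation is
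\begin{subequations}\label{system}
\begin{align}
 u_t &= \Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\mu(x)u^2 &&\text{in }\Om\times(0,\tmax),\label{system:u}\\
 0 &= \Delta v-v+u &&\text{in }\Om\times(0,\tmax),\label{system:v}\\
 \partial_\nu u &= \partial_\nu v=0 &&\text{on }\dOm\times(0,\tmax),\label{system:bc}\\
 u(\cdot,0) &= u_0 &&\text{in }\Om,\label{system:ic}
\end{align}
\end{subequations}
where $\Om\subset\R^2$ is smooth and bounded. This note gives a simpler proof of the known fact that solutions of \eqref{system} can blow up only at zeros of $\mu$.

\medskip
\textbf{Blow-up and logistic damping.}
For $\kappa\equiv\mu\equiv0$, solutions of large mass may blow up in finite time \cite{Nagai}. In the plane, any positive constant $\mu$ prevents this, both in \eqref{system} \cite{TW} and in its fully parabolic counterpart \cite{OTYM}. If $\mu$ is allowed to vanish somewhere, blow-up again becomes possible, as shown in \cite{Fuest} for a variant of \eqref{system}.

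\medskip
\textbf{Earlier proofs of localization.}
The inclusion of the blow-up set in $\{\mu=0\}$ is due to Black, Fuest, Lankeit and Mizukami \cite{BFLM}. They first construct cut-off functions $\varphi$ which have vanishing normal derivative and whose derivatives are controlled by powers of $\varphi$. They then bound $\io\varphi u^p$ for $p>1$ close to $1$, deduce a local $W^{1,q}$ bound for $v$ by elliptic regularity theory, and reach $L^\infty$ through a semigroup argument with a second cut-off function. Fuest, Lankeit and Mizukami \cite{FLM} carry this scheme over to the fully parabolic system with the help of maximal Sobolev regularity.

We prove the two theorems of \cite{BFLM} without any of these steps. By a classical solution we mean, as usual, a pair with $u\in C^0(\Ombar\times[0,\tmax))\cap C^{2,1}(\Ombar\times(0,\tmax))$ and $v\in C^{2,0}(\Ombar\times(0,\tmax))$ which satisfies \eqref{system} pointwise. Our standing assumption is that
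\begin{equation}\label{ass}
\begin{cases}
 \Om\subset\R^2\text{ is a smooth, bounded domain},\\
 \kappa,\mu,u_0\in C^0(\Ombar)\text{ with }\mu\ge0\text{ and }u_0\ge0,\\
 \tmax\in(0,\infty]\text{ and }(u,v)\text{ is a classical solution of \eqref{system}}.
\end{cases}
\end{equation}

\begin{thm}\label{th:blowup}
Assume \eqref{ass} with $\tmax<\infty$. Then $\mu$ vanishes on the blow-up set
\[
 \mathcal B\defs\big\{x\in\Ombar \bigm| u(x_j,t_j)\to\infty\text{ for some }(x_j,t_j)\in\Ombar\times(0,\tmax)\text{ with }(x_j,t_j)\to(x,\tmax)\big\}.
\]
\end{thm}

This is a consequence of the following local bound.

\begin{thm}\label{th:main}
Assume \eqref{ass}. For each $x_0\in\Ombar$ with $\mu(x_0)>0$ and each finite $T\in(0,\tmax]$, there are a relatively open set $U\subset\Ombar$ containing $x_0$ and a constant $C>0$ such that
\[
 \|u(\cdot,t)\|_{L^\infty(U)}<C\qquad\text{for all }t\in(0,T).
\]
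\end{thm}

\textbf{The idea and its sources.}
A peak of $u$ of height $r^{-2}$ should have width $r$ and last for a time of order $r^2$. In two dimensions, its contribution to $\iint u^2$ is then of order $r^{-4}\cdot r^2\cdot r^2=1$. Since $\iint\mu u^2$ is finite, arbitrarily high peaks cannot form where $\mu$ is bounded away from zero.

We make this precise by an $\eps$-regularity argument, whose techniques are classical. The choice of a peak by maximizing a weighted function goes back to Schoen \cite{Schoen}; see also the doubling lemma in \cite{PQS}. Struwe \cite{Struwe} combined it with backward heat kernels for the harmonic map flow. Lemma~\ref{lm:peak} below is a simple case of a mean value inequality of Moser's type \cite{Moser}. For Keller--Segel systems without source, $\eps$-regularity results based on smallness of the local mass can be found in \cite{SS,LSV} and \cite[Theorem~3.2]{CLW}, and a local lower bound at blow-up points in \cite{MS}. The bound for $\iint\mu u^2$ is standard, and in \cite{FLM} it is the starting point of a chain of estimates for $v$. What this note adds is the observation that this bound is scale invariant and excludes blow-up directly, with no need to improve the integrability of $u$ first.

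\medskip
\textbf{Plan of the paper.}
Section~\ref{sec:global} contains the mass balance and the properties of the heat kernel. In Section~\ref{sec:peak} we bound $\nabla v$ from above and $\iint u^2$ from below near a peak. Section~\ref{sec:local} turns this into a local $L^\infty$ bound, from which the theorems follow in Section~\ref{sec:conclusion}.

\section{Global bounds and the heat kernel}\label{sec:global}
From now on we assume \eqref{ass}, fix a finite $T\in(0,\tmax]$ and write $\kappa_0\defs\|\kappa\|_{L^\infty(\Om)}$. The maximum principle gives $u\ge0$. The only a priori estimate we need comes from integrating \eqref{system:u}.

\begin{lem}\label{lm:mass}
With $m\defs\ure^{\kappa_0T}\io u_0$, we have
\[
 \io u(\cdot,t)+\int_0^t\io\mu u^2\le m\qquad\text{for all }t\in[0,T).
\]
\end{lem}
\begin{proof}
By \eqref{system:u} and \eqref{system:bc}, the left-hand side $y(t)$ satisfies $y'=\io\kappa u\le\kappa_0y$ in $(0,T)$, and $y(0)=\io u_0$.
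\end{proof}

Let $G=G(x,y,s)$ be the Neumann heat kernel of $\Om$, so that $\ure^{s\Delta}f=\io G(\cdot,y,s)f(y)\dd y$ defines a strongly continuous contraction semigroup on $C^0(\Ombar)$. The kernel is smooth in $\Ombar\times\Ombar\times(0,\infty)$, nonnegative and symmetric in $(x,y)$. It solves the Neumann heat equation in $(x,s)$ and satisfies $\io G(x,y,s)\dd x=1$. Moreover, there is $c=c(\Om)>0$ such that
\begin{equation}\label{gauss}
 G(x,y,s)+\sqrt s\,|\nabla_xG(x,y,s)|\le\frac cs\exp\Big(-\frac{|x-y|^2}{cs}\Big)
 \qquad\text{for all }x,y\in\Ombar,\ s\in(0,1];
\end{equation}
see \cite{EI} or \cite[Theorem~2.2]{Mora}. This classical estimate also underlies the $L^p$-$L^q$ semigroup bounds of \cite[Lemma~1.3]{Winkler} used in \cite{BFLM}. We will apply it in the following form.

\begin{lem}\label{lm:kernel}
There is $K=K(\Om)>0$ such that for all $x,y\in\Ombar$,
\begin{align}
 \ure^{-s}|\nabla_xG(x,y,s)|&\le K\big(s+|x-y|^2\big)^{-\frac32}&&\text{if }s>0,\label{kernel:point}\\
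 \io|\nabla_xG(\cdot,y,s)|+\int_{\dOm}G(\cdot,y,s)&\le Ks^{-\frac12}&&\text{if }s\in(0,1].\label{kernel:int}
\end{align}
\end{lem}
\begin{proof}
For $s\le1$, \eqref{kernel:point} follows from \eqref{gauss} because $(1+\xi)^{3/2}\ure^{-\xi/c}$ is bounded for $\xi\ge0$. For $s>1$, it holds since $\Om$ is bounded and
\[
 |\nabla_xG(x,y,s)|=\Big|\io\nabla_xG(x,z,1)\,G(z,y,s-1)\dd z\Big|\le c.
\]
As $\int_{\R^2}(s+|z|^2)^{-3/2}\dd z=2\pi s^{-1/2}$, \eqref{kernel:point} controls the first integral in \eqref{kernel:int}. The second is then controlled by the trace embedding $W^{1,1}(\Om)\hookrightarrow L^1(\dOm)$.
\end{proof}

\section{Localized estimates near a peak}\label{sec:peak}
We write
\[
 B_r(x)\defs\{y\in\Ombar\mid|y-x|<r\}\qquad\text{and}\qquad Q_r(x,t)\defs B_r(x)\times(t-r^2,t].
\]
For $r\in(0,1]$, we call $(x_*,t_*)\in\Ombar\times(r^2,T)$ a \emph{peak of width $r$} if
\begin{equation}\label{peak}
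 u(x_*,t_*)=\frac1{r^2}\qquad\text{and}\qquad u\le\frac4{r^2}\quad\text{in }Q_r(x_*,t_*).
\end{equation}
The constants in this section depend only on $\Om$, $\kappa_0$ and $m$, and in particular not on the peak or its width. We first show that near a peak the drift has the size suggested by scaling, however $u$ behaves elsewhere.

\begin{lem}\label{lm:drift}
There is $C>0$ such that for every peak $(x_*,t_*)$ of width $r$,
\[
 |\nabla v|\le\frac Cr\qquad\text{in }Q_{r/2}(x_*,t_*).
\]
\end{lem}
\begin{proof}
Let $(x,t)\in Q_{r/2}(x_*,t_*)$. By \eqref{system:v} and \eqref{system:bc}, $v(\cdot,t)=\int_0^\infty\ure^{-s}\ure^{s\Delta}u(\cdot,t)\dd s$. According to \eqref{kernel:point}, we may differentiate under the integral and obtain
\[
 |\nabla v(x,t)|\le K\io\int_0^\infty\frac{u(y,t)}{(s+|x-y|^2)^{3/2}}\dd s\dd y=2K\io\frac{u(y,t)}{|x-y|}\dd y.
\]
Using \eqref{peak} in $B_{r/2}(x)\subset B_r(x_*)$ and Lemma~\ref{lm:mass} in the rest of $\Om$, we bound the last integral by $\frac4{r^2}\cdot\pi r+\frac2r\cdot m$.
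\end{proof}

The next lemma is the main step. An ordinary cut-off function suffices for it, because the resulting boundary integral is no larger than the other error terms.

\begin{lem}\label{lm:peak}
There is $\eps>0$ such that for every peak $(x_*,t_*)$ of width $r$,
\[
 \iint_{Q_r(x_*,t_*)}u^2\ge\eps.
\]
\end{lem}
\begin{proof}
We fix $\psi\in C_c^\infty(\{z\in\R^2\mid|z|<\frac12\})$ with $0\le\psi\le1=\psi(0)$, set $\varphi(x)\defs\psi(\frac{x-x_*}r)$ and $g(x,s)\defs G(x,x_*,s)$, and consider
\[
 I(s)\defs\io\varphi\,g(\cdot,s)\,u(\cdot,t_*-s),\qquad s\in\big(0,\tfrac{r^2}4\big).
\]
This is the value of $\ure^{s\Delta}\big(\varphi u(\cdot,t_*-s)\big)$ at $x_*$. Hence $I(s)\to u(x_*,t_*)=r^{-2}$ as $s\searrow0$.

We differentiate $I$, insert \eqref{system:u} and $g_s=\Delta g$, and integrate by parts. Since the normal derivatives of $u$, $v$ and $g$ vanish, this gives
\begin{align*}
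 -I'(s)&=\io\varphi g\,u_t-\io\varphi u\,\Delta g\\
 &=\io ug\,\big(\Delta\varphi+\nabla v\cdot\nabla\varphi+\kappa\varphi-\mu u\varphi\big)
 +\io u\,\nabla g\cdot\big(2\nabla\varphi+\varphi\nabla v\big)-\int_{\dOm}ug\,\partial_\nu\varphi,
\end{align*}
where $u$ and $v$ are evaluated at time $t_*-s$. All integrands vanish outside $B_{r/2}(x_*)$. Inside this set we have $u\le4r^{-2}$ by \eqref{peak}, while Lemma~\ref{lm:drift} and the definition of $\varphi$ bound $|\nabla v|$ and $|\nabla\varphi|$ by a multiple of $r^{-1}$, and $|\Delta\varphi|$ by a multiple of $r^{-2}$. We drop the term containing $\mu$ and use $\io g=1$, \eqref{kernel:int} and $\sqrt s\le r\le1$ to find $C_1,C_2>0$ with
\[
 -I'(s)\le\frac{C_1}{r^4}\io g+\frac{C_1}{r^3}\Big(\io|\nabla g|+\int_{\dOm}g\Big)\le\frac{C_2}{r^3\sqrt s}
 \qquad\text{for all }s\in\big(0,\tfrac{r^2}4\big).
\]
With $\delta\defs\min\{\frac14,(4C_2)^{-2}\}$, an integration shows that
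\[
 I(s)\ge\frac1{r^2}-\frac{2C_2\sqrt s}{r^3}\ge\frac1{2r^2}\qquad\text{for all }s\in(0,\delta r^2).
\]
For these $s$, the Cauchy--Schwarz inequality, $\io g=1$ and \eqref{gauss} therefore yield
\[
 \frac1{4r^4}\le I(s)^2\le\io g(\cdot,s)\,\varphi^2u^2(\cdot,t_*-s)\le\frac cs\int_{B_r(x_*)}u^2(\cdot,t_*-s).
\]
Multiplying by $\frac sc$ and integrating over $s\in(0,\delta r^2)$ proves the claim with $\eps\defs\frac{\delta^2}{8c}$.
\end{proof}

\section{\texorpdfstring{From local $L^2$ to local $L^\infty$ bounds}{From local L2 to local L-infinity bounds}}\label{sec:local}
It remains to see that an unbounded solution has arbitrarily narrow peaks. We find them by maximizing $u$ against a weight.

\begin{lem}\label{lm:local}
Let $x_0\in\Ombar$ and $R>0$ be such that $\int_0^T\int_{B_R(x_0)}u^2<\infty$. Then $u$ is bounded in $B_{R/2}(x_0)\times[0,T)$.
\end{lem}
\begin{proof}
Let $d(x)\defs(R-|x-x_0|)_+$. Since $d\ge\frac R2$ in $B_{R/2}(x_0)$, it suffices to show that $d^2u$ is bounded in $\Ombar\times[0,T)$. Suppose it is not. Maximizing over $\Ombar\times[0,\tau_j]$ for a sequence $\tau_j\nearrow T$, we obtain points $(x_j,t_j)\in\Ombar\times[0,T)$ with
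\[
 M_j\defs d^2(x_j)\,u(x_j,t_j)=\max_{\Ombar\times[0,t_j]}d^2u\to\infty\qquad\text{as }j\to\infty.
\]
As $u$ is continuous in $\Ombar\times[0,T)$, necessarily $t_j\to T$. Moreover,
\[
 r_j\defs u(x_j,t_j)^{-\frac12}=\frac{d(x_j)}{\sqrt{M_j}}\to0.
\]
Let $j$ be so large that $M_j\ge4$ and $r_j^2<\min\{1,t_j\}$. In $B_{r_j}(x_j)$ we then have $d\ge d(x_j)-r_j\ge\frac12d(x_j)>0$. Thus $B_{r_j}(x_j)\subset B_R(x_0)$ and
\[
 u\le\frac{M_j}{d^2}\le\frac{4M_j}{d^2(x_j)}=\frac4{r_j^2}\qquad\text{in }Q_{r_j}(x_j,t_j).
\]
So $(x_j,t_j)$ is a peak of width $r_j$, and Lemma~\ref{lm:peak} gives
\[
 \eps\le\int_{t_j-r_j^2}^T\int_{B_R(x_0)}u^2.
\]
But $t_j-r_j^2\to T$, so by hypothesis the right-hand side tends to $0$, a contradiction.
\end{proof}

\section{Conclusion: Proofs of the main results}\label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{th:main}]
By continuity, there is $R>0$ such that $\mu\ge\frac12\mu(x_0)$ in $B_R(x_0)$. Lemma~\ref{lm:mass} implies $\int_0^T\int_{B_R(x_0)}u^2\le\frac{2m}{\mu(x_0)}$, and Lemma~\ref{lm:local} yields the claim with $U\defs B_{R/2}(x_0)$.
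\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
If $\mu(x_0)>0$, then Theorem~\ref{th:main} with $T\defs\tmax$ bounds $u$ in $U\times(0,\tmax)$ for a neighbourhood $U$ of $x_0$ in $\Ombar$. Hence $x_0\notin\mathcal B$.
\end{proof}

\begin{rem}
The same argument proves the fully parabolic result \cite[Theorem~1.1]{FLM}, which concerns nonnegative classical solutions with \eqref{system:v} replaced by $v_t=\Delta v-v+u$ and $v(\cdot,0)=v_0\in W^{1,\infty}(\Om)$. Only Lemma~\ref{lm:drift} needs a new proof. For $(x,t)\in Q_{r/2}(x_*,t_*)$, Duhamel's formula and \eqref{kernel:point} give
\[
 |\nabla v(x,t)|\le\frac{2\pi K\|v_0\|_{L^\infty(\Om)}}{\sqrt t}+K\int_0^t\io\frac{u(y,t-s)}{(s+|x-y|^2)^{3/2}}\dd y\dd s,
\]
where $\sqrt t\ge\frac r2$. If $s+|x-y|^2<\frac{r^2}4$, then $(y,t-s)\in Q_r(x_*,t_*)$, so that \eqref{peak} applies. Otherwise $s+|x-y|^2\ge\frac12(s+\frac{r^2}4)$, and we use Lemma~\ref{lm:mass}. The double integral is therefore at most
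\[
 \frac4{r^2}\int_0^{r^2/4}\frac{2\pi}{\sqrt s}\dd s+2^{\frac32}m\int_0^\infty\Big(s+\frac{r^2}4\Big)^{-\frac32}\dd s=\frac{8\pi+2^{7/2}m}r.
\]
Thus Lemma~\ref{lm:drift} remains valid, with $C$ now also depending on $\|v_0\|_{L^\infty(\Om)}$.
\end{rem}

\end{document}
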